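\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\sK}{{\mathsf K}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\begin{center}
{\Large\bf Seiberg-Witten curve and all-order large $N$ expansion\\[1mm]
of generalized matrix models at finite coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}
\centerline{\bf Abstract}
\medskip

We study the generalized matrix model of $ADE$ type on a punctured Riemann surface of any genus $g\geq1$, at any complex structure and any $\beta>0$. We prove that the oscillatory integral associated with a regular saddle of positive density is nonzero for large $N$ and has a complete $1/N$ expansion. Its spectral curve is the Seiberg-Witten curve, its leading free energy is the prepotential, and its one-loop term is given by a Fredholm determinant. We then construct such saddles in every rank and genus. For the circular $SU(2)^n$ quiver they exist for generic masses and arbitrary filling fractions at large internal momentum. For the $\CN=2^*$ theory they exist at every coupling and at almost every point of the Coulomb branch.

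\tableofcontents

\section{Introduction}

The AGT correspondence \cite{AGT,Wyllard} relates two objects attached to M5-branes on a punctured Riemann surface $\Sigma$. One is a four-dimensional $\CN=2$ theory \cite{Witten,Gaiotto}, and the other is a Liouville or Toda conformal block. Dijkgraaf and Vafa \cite{DV} proposed to connect them by viewing the Coulomb gas integral for the block as a matrix model whose eigenvalues live on $\Sigma$. On the sphere this gives $\beta$-deformed quiver matrix models \cite{IMO,SW}.

The torus was treated by Maruyoshi and Yagi \cite{MY}. They assumed that the eigenvalues condense on cuts and that the corresponding critical point dominates the integral. They deduced that the spectral curve has the form of the Seiberg-Witten curve of the circular $SU(2)^n$ quiver, and fixed its constant term for $n=1$ in the limit of large momentum. Under the same assumptions, the argument was extended to all genera in \cite{BMTY}, where the moduli were also related to periods. For finite $N$ see \cite{MMS,BMT}, for real Liouville coupling see \cite{GRSS}, and for contours along trajectories see \cite{HM}. The form of the $1/N$ corrections was discussed in \cite[section 7.3]{BEO}. That work explicitly leaves aside the choice of contours, the convexity of the interaction and the existence of the expansion.

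The difficulty is that the cuts are complex arcs and the integrand oscillates, so it is not even clear that the integral is nonzero. Rigorous expansions are known for real log-gases with analytic interactions \cite{BG,BGK}. For complex integrals away from the determinantal value $\beta=2$, the closest result is \cite{GKL}. It treats one cut in the plane, a polynomial potential and even integer $\beta$. Critical measures in higher genus were studied in \cite{BGKu}.

In this paper we consider the integral
\beq
Z=\int\prod_{i=1}^N\rho_{j(i)}(z_i)\,dz_i
\prod_{i<i'}E(z_i,z_{i'})^{\gamma(\alpha_{j(i)},\alpha_{j(i')})}
\exp\Big(\frac{\gamma}{\hbar}\sum_i\big(\alpha_{j(i)},\Phi_0(z_i)\big)\Big),
\label{Z}
\eeq
with the potential
\beq
\Phi_0(z)=\sum_{k=1}^nM_k\log E(z,w_k)+2\pi i\sum_{l=1}^g a_l\int^z\omega_l .
\eeq
Here $E$ is the prime form, $\omega_l$ are the normalized holomorphic differentials, and $\gamma=\beta/2$ and $\hbar$ are positive. The masses $M_k$ and momenta $a_l$ lie in the Cartan subalgebra $\fh$ of a simply-laced Lie algebra $\mathfrak g$. There are $N_j$ ordered eigenvalues on an arc $\Gamma_j$, they carry a root $\alpha_j$ with $(\alpha_j,\alpha_j)=2$, and $j(i)$ labels the arc of $z_i$. The functions $\rho_j$ are holomorphic and nonvanishing near $\Gamma_j$, and independent of $\hbar$. They accommodate the background charge factor of \cite{BMTY} and $O(\hbar)$ shifts of the masses. The filling fractions $\nu_j=\hbar N_j$ obey
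\beq
\sum_kM_k+\sum_j\nu_j\alpha_j=0 .
\label{neutral}
\eeq
The model of \cite{MY} is, up to normalization, the case $g=1$, $\mathfrak g=A_1$, $\rho_j=1$, with $M_k=m_k\alpha$, $a_1=a\alpha$, $\gamma=-b^2$ and $\hbar=bg_s$.

The Toda integral has only simple roots, but we allow any. At $\gamma=1$ this is no extension: if $(\alpha,\alpha')=-1$, the residue of the integrand at $z'=z$ is the integrand with one eigenvalue of charge $\alpha+\alpha'$. All positive roots arise in this way.

Our results are the following. None of them restricts the complex structure, that is, the gauge couplings.
\begin{enumerate}
\item For every positive saddle, in the sense of section \ref{sec:model}, $Z$ has the complete expansion (\ref{main}). The averaged spectral curve converges to the Seiberg-Witten curve.
\item The leading term is the prepotential, in the sense of the special geometry relation (\ref{special}).
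\item Positive saddles exist for every $\mathfrak g$, $g\geq1$ and $n\geq2$, and their continuation to complex $\nu_j$ fills an open subset of the Coulomb branch. In the model of \cite{MY} they exist for all masses $m_k\notin(-\infty,0]$ and all positive filling fractions obeying (\ref{neutral}), once $|a|$ is large. For $n=1$ they cover an open subset of full measure of the whole Coulomb branch.
\end{enumerate}

The proof borrows three ideas. The change of variables to a Gaussian ensemble is Shcherbina's \cite{Shch}. The use of concentration estimates and loop equations follows \cite{Joh,BG,BGK}. The comparison of a complex integral with its absolute value follows \cite{GKL}. The additional ingredients are a positivity property of the prime form, a conformal version of the change of variables on all cuts at once, and the global construction of saddles.

The paper is arranged as follows. Section \ref{sec:curve} recalls the M-theory curve. Section \ref{sec:model} associates an integral with a system of cuts and brings it to a Gaussian form. Section \ref{sec:exp} proves the expansion. Section \ref{sec:spec} identifies the prepotential and constructs the saddles, and section \ref{sec:concl} contains a discussion.

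\section{M-theory curve of the gauge theory}
\label{sec:curve}

We first recall the curve that the matrix model should reproduce \cite{Witten,Gaiotto}. Let $P$ run over the basic Weyl-invariant polynomials on $\fh$, with degrees $d$. For full punctures, a point of the Coulomb branch is a collection of meromorphic $d$-differentials $\phi_P$ on $\Sigma$. Their only poles are at the $w_k$, of order $d$ and with leading coefficient $P(M_k)$. By the Riemann-Roch theorem the branch has dimension
\beq
\sum_P\big[(2d-1)(g-1)+(d-1)n\big]=(g-1)\dim\mathfrak g+n|\Delta_+| ,
\label{dim}
\eeq
where $\Delta_+$ is the set of positive roots. The Seiberg-Witten curve, in cameral form, is $P(y)=\phi_P$ with $y\in\fh\otimes T^*\Sigma$. For $A_1$ on the torus, $y=\alpha\lambda$ and
\beq
\lambda^2=\Big(\sum_km_k^2\wp(z-w_k)+\sum_kc_k\zeta(z-w_k)-u\Big)dz^2,\qquad\sum_kc_k=0 .
\label{torus}
\eeq

We also need a standard local normal form. By a trajectory of a quadratic differential $Q$ we mean an arc along which $Q<0$. We take $\sqrt{x^2-4}\sim x$ at infinity, so that $-\nu\sqrt{x^2-4}\,dx$ has period $4\pi i\nu$ around $[-2,2]$.
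\begin{itemize}
\item[(W1)] If a trajectory joins two distinct simple zeros and has length $\int|Q|^{1/2}=2\pi\nu$, then near it $Q=\nu^2(x^2-4)dx^2$, in a conformal coordinate in which it is $[-2,2]$.
\item[(W2)] If $Q$ is close to a nonzero multiple of $(x^2-4)dx^2$ on a fixed complex neighborhood of $[-2,2]$, and $\oint\sqrt Q=4\pi i\nu$, then $Q=\nu^2(\tilde x^2-4)d\tilde x^2$ in a coordinate $\tilde x$ close to $x$. This coordinate depends holomorphically on $Q$.
\end{itemize}
To see this, define the new coordinate by equating the integrals of the two square roots, starting from one zero. Both integrals are $3/2$ powers of local coordinates, so the map is conformal there, and it continues along the arc. Since the periods agree, the same argument applies at the other zero. The map is injective near the arc, because it is injective on the arc in (W1) and close to the identity in (W2).

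\section{From M-theory curve to generalized matrix model}
\label{sec:model}

In this section we specify the saddles and contours, and rewrite (\ref{Z}) as a Gaussian average.

We cut $\Sigma$ along cycles $A_l,B_l$ that avoid the punctures and contours. Using a coordinate on the universal cover, we regard $E$ as an antisymmetric function with $E\sim z-z'$ on the diagonal. Let $\Omega$ be the period matrix. We use two standard facts \cite{Fay}.
\begin{itemize}
\item[(E1)] If $\sum q_i=0$, the form $\sum q_i\,d_z\log E(z,z_i)$ is single-valued. Its $A$-periods vanish and its $B_l$-period is $2\pi i\sum q_i\int^{z_i}\omega_l$.
\item[(E2)] Put $\upsilon(z)=\im\int^z\omega\in\mathbb R^g$. Up to functions of one variable, the Green function of the Laplacian is
\[
-\log|E(z,z')|+\pi\,(\upsilon(z)-\upsilon(z'))\cdot(\im\Omega)^{-1}(\upsilon(z)-\upsilon(z')) .
\]
\end{itemize}

\subsection{Saddles and contours}

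Take disjoint discs $D_j$ away from the punctures, with conformal parametrizations $z_j(x)$ by neighborhoods of $[-2,2]$. The cuts are $C_j=z_j([-2,2])$. A \emph{saddle} is an $\fh$-valued one-form $y$ which is holomorphic off the cuts, except for simple poles with residues $M_k$ at $w_k$, and which on $D_j$ has the form
\beq
y=-\frac{\nu_j}{2}\,\alpha_j\sqrt{x^2-4}\;dx+y_j^\perp,\qquad(\alpha_j,y_j^\perp)=0,
\label{saddle}
\eeq
with $y^\perp_j$ holomorphic and $\nu_j\neq0$. We call it \emph{positive} if all $\nu_j>0$.

Across $C_j$ the form $y$ changes by the Weyl reflection in $\alpha_j$. Hence $P(y)$ has no cuts, and it is a $d$-differential with the poles required in section \ref{sec:curve}. Thus a saddle is a sheet of a Seiberg-Witten curve.

Let $d\sigma=\frac1{2\pi}\sqrt{4-x^2}\,dx$, so that $\int d\sigma(x')/(x-x')=\frac12(x-\sqrt{x^2-4})$. Let $\mu_j$ be the measure $\nu_j\sigma$ on $C_j$, and $\mu=\sum\mu_j$. The residue theorem gives (\ref{neutral}), and (E1) gives
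\beq
y=d\Phi,\qquad\Phi=\Phi_0+\sum_j\alpha_j\int\log E(z,z')\,d\mu_j(z'),\qquad a_l=\frac1{2\pi i}\oint_{A_l}y .
\label{rep}
\eeq
Indeed, $y-d\Phi$ is holomorphic on $\Sigma$ and has no $A$-periods. The boundary values of $(\alpha_j,y)$ on $C_j$ sum to zero, which is the large $N$ criticality condition. Conversely, (W1) shows that every solution of that condition with disjoint cuts, positive density and square root edges is a positive saddle.

From now until section \ref{sec:spec} the saddle is positive. The function $U=\re(\alpha_j,\Phi)$ on $\Gamma_j$ takes a constant value $U_j$ on $C_j$, and decreases along real $x$ beyond $\pm2$. We call the contours \emph{admissible} if
\begin{itemize}
\item they are disjoint compact smooth arcs avoiding the punctures;
\item $\Gamma_j$ contains $\Gamma_j^\epsilon=z_j([-2-\epsilon,2+\epsilon])$ for some $\epsilon>0$;
\item $U<U_j$ on $\Gamma_j\setminus C_j$.
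\end{itemize}
The arcs $\Gamma_j^\epsilon$ themselves are admissible. This makes precise the prescription of \cite{MY,BMTY} that only the saddle with the given filling fractions should contribute.

\subsection{Gaussian form of the integral}

We order the eigenvalues by arc, and within each arc by decreasing $x$. Define a symmetric holomorphic kernel on the union of the discs by
\beq
\CK(x,x')=\begin{cases}
\log\dfrac{E(z_j(x),z_j(x'))}{x-x'}&\text{on }D_j\times D_j,\\[3mm]
\frac12(\alpha_j,\alpha_{j'})\log E(z_j(x),z_{j'}(x'))&\text{on }D_j\times D_{j'},\ j<j' .
\end{cases}
\eeq
The branches chosen here and in $\Phi_0$ fix the branch of the integrand of (\ref{Z}). We write $\mu(f)=\int f\,d\mu$ and $\CK(\mu,\mu')=\iint\CK\,d\mu\,d\mu'$. Differentiating and using (\ref{saddle}) and (\ref{rep}), we find that on $D_j$
\beq
(\alpha_j,\Phi_0)+2\CK(x,\mu)=\kappa_j-\tfrac12\nu_jx^2
\label{gauss}
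\eeq
for a constant $\kappa_j$.

Let $L$ be the counting measure of the eigenvalues. Then $\delta=L-\mu/\hbar$ has zero mass on each arc. Put
\beq
\CF=\sum_j\mu_j\big((\alpha_j,\Phi_0)\big)+\CK(\mu,\mu)-\frac14\sum_j\nu_j^2,\qquad
\chi=\log\rho_j+(1-\gamma)\log z_j' .
\label{F}
\eeq
We insert $\CK(L,L)=\CK(\delta,\delta)+2\CK(\mu,L)/\hbar-\CK(\mu,\mu)/\hbar^2$ and $\CK(x,x)=\log z_j'$ into (\ref{Z}), and use (\ref{gauss}). The part of $Z$ with all eigenvalues on the arcs $\Gamma_j^\epsilon$ then becomes exactly
\beq
Z^\epsilon=\prod_jG_{N_j}\,\exp\Big(\frac\gamma{\hbar^2}\Big(\CF+\frac34\sum_j\nu_j^2\Big)+\frac{\mu(\chi)}\hbar\Big)\;
\mathbb E\big[e^{H}\mathbf 1_\epsilon\big],
\label{exact}
\eeq
where $H=\gamma\CK(\delta,\delta)+\delta(\chi)$. The expectation is over independent Gaussian ensembles with weights $\prod|x_i-x_{i'}|^{2\gamma}e^{-\gamma N_j\sum x_i^2/2}$, and $\mathbf 1_\epsilon$ imposes $|x_i|\leq2+\epsilon$. The normalization is the Mehta integral
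\beq
G_N=\frac{(2\pi)^{N/2}}{N!}(\gamma N)^{-\frac N2-\frac{\gamma N(N-1)}2}\prod_{k=1}^N\frac{\Gamma(1+k\gamma)}{\Gamma(1+\gamma)},
\eeq
for which $\log G_N=-\frac34\gamma N^2+O(N\log N)$. The point of (\ref{exact}) is that $H$ contains no term of order $1/\hbar$.

\subsection{Positivity of the interaction}

Let $\eta_j$ be real measures of zero mass and finite energy, supported in disjoint neighborhoods of the arcs. Define
\beq
\CE(\eta)=-\frac12\sum_{j,j'}(\alpha_j,\alpha_{j'})\iint\log|E|\,d\eta_j\,d\eta_{j'} .
\eeq
Let $\eta^b$ be the components of $\sum\alpha_j\eta_j$ in a real orthonormal basis, and let $\varphi^b$ be their Green potentials, so that $\Delta\varphi^b=-2\pi\eta^b$. Since the masses vanish, (E2) gives
\beq
2\CE(\eta)=\sum_b\Big[\frac1{2\pi}\int_\Sigma|\nabla\varphi^b|^2+2\pi\,\eta^b(\upsilon)\cdot(\im\Omega)^{-1}\eta^b(\upsilon)\Big].
\eeq
Both terms are nonnegative, whatever the moduli and the choice of cycles. We multiply a Lipschitz function $f$ by a cutoff near the $j$-th arc and apply the Cauchy-Schwarz inequality to $\int\nabla f\cdot\nabla\varphi^b$. This yields
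\beq
|\eta_j(f)|\leq C\|f\|_{\rm Lip}\,\CE(\eta)^{1/2},
\label{coercive}
\eeq
where $\|f\|_{\rm Lip}$ includes the supremum norm. The same argument applies to the planar energy $\CE_0(\eta)=-\sum_j\iint\log|x-x'|\,d\eta_jd\eta_j$.

We now pass to modes. Let $t_k(x)=2T_k(x/2)$ and $u_k(x)=t_k'(x)/k$ for $k\geq1$, where $T_k$ are the Chebyshev polynomials. For $p=(j,k)$ put $|p|=k$ and $X_p=\delta_j(t_k)/\sqrt k$, where $\delta_j$ is the restriction of $\delta$ to the $j$-th arc. Let $\CK_{pp'}$ and $\chi_p$ be the coefficients of $\CK$ and $\chi$ in the basis $t_k$. Then
\beq
H=\tfrac\gamma2X\cdot\sK X+f\cdot X,\qquad\sK_{pp'}=2\sqrt{kk'}\,\CK_{pp'},\qquad f_p=\sqrt k\,\chi_p .
\eeq
By analyticity there is $r_1>1$ with $|\sK_{pp'}|\leq Cr_1^{-|p|-|p'|}$ and $|f_p|\leq Cr_1^{-|p|}$.

An eigenvector $X$ of $\re\sK$ with nonzero eigenvalue decays exponentially. It therefore consists of the modes of the measures $\eta_j=\sum_k\sqrt kX_{jk}t_k\,dx/(2\pi\sqrt{4-x^2})$. The expansion $\log|x-x'|=-\sum t_k(x)t_k(x')/2k$ gives $\CE(\eta)=\frac12X\cdot(1-\re\sK)X$, which is positive by (\ref{coercive}). Since $\re\sK$ is compact, it follows that $1-s\,\re\sK\geq c>0$ for $0\leq s\leq1$. As $\im\sK$ is real symmetric, $1-s\sK$ is invertible. Writing its inverse as $1+s\sK+s^2\sK(1-s\sK)^{-1}\sK$, we obtain
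\beq
\big|\big((1-s\sK)^{-1}-1\big)_{pp'}\big|\leq Cr_1^{-|p|-|p'|},\qquad0\leq s\leq1 .
\label{inv}
\eeq
The same bound holds with $\re\sK$ in place of $\sK$.

\section{Large $N$ expansion of the generalized matrix model}
\label{sec:exp}

In this section we prove the following statement.

\emph{Fix $\gamma>0$, a positive saddle and admissible contours. There are coefficients $F_\ell$, independent of the contours, such that for every $\ell_0$, as $\hbar\to0$ with $\nu_j=\hbar N_j$,}
\beq
Z=\prod_jG_{N_j}\exp\Big(\frac\gamma{\hbar^2}\Big(\CF+\frac34\sum_j\nu_j^2\Big)+\frac{\mu(\chi)}\hbar+\sum_{\ell=0}^{\ell_0-1}\hbar^\ell F_\ell+O(\hbar^{\ell_0})\Big).
\label{main}
\eeq
\emph{In particular $Z\neq0$ for small $\hbar$, and $\hbar^2\log Z\to\gamma\CF$. With $d_{(j,k)}=(1-\gamma)/\sqrt k$ for even $k$ and $0$ for odd $k$,}
\beq
F_0=-\frac12\log\det(1-\sK)+\frac1{2\gamma}\Big[2d\cdot f+f\cdot f+(d+f)\cdot\sK(1-\sK)^{-1}(d+f)\Big].
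\label{F0}
\eeq
\emph{Moreover, let $y_N=d\Phi_0+\hbar\sum_i\alpha_{j(i)}d_z\log E(z,z_i)$. For $z$ off the contours and punctures, the normalized average of $P(y_N(z))$ in (\ref{Z}) equals $P(y(z))+O(\hbar)$ and has a complete expansion in $\hbar$.}

All constants below can be chosen uniformly for data in a small neighborhood of the given ones. The statement thus also covers sequences in which $\hbar N_j$ only tends to $\nu_j$; the required nearby saddles are supplied by section \ref{sec:deform}.

We fix $1<r_0<r_1$. We take $\epsilon$ so small that $t_k$, $u_k$ and their first derivatives are bounded by $Cr_0^k$ on $[-2-\epsilon,2+\epsilon]$. For $0\leq s\leq1$ define
\beq
\langle O\rangle_s=\mathbb E[O\,e^{sH}\mathbf 1_\epsilon],\qquad\Xi(s)=\langle1\rangle_s,\qquad\Xi^{\rm abs}(s)=\mathbb E[e^{s\re H}\mathbf 1_\epsilon].
\eeq
Let $\mathbb P_s$ be the probability measure proportional to $e^{s\re H}\mathbf 1_\epsilon$ times the Gaussian weight. Let $\mathbb P_\Gamma$ be the one proportional to the modulus of the integrand of (\ref{Z}) on the full contours. In both, the eigenvalues are unordered.

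\subsection{Localization of the eigenvalues}

Both measures have densities proportional to
\beq
\exp\Big(\gamma\sum_{i\neq i'}h(x_i,x_{i'})+\frac\gamma\hbar\sum_iv(x_i)+\sum_iv_0(x_i)\Big),
\eeq
with $v_0$ bounded and $v$ harmonic near the arcs. For $\mathbb P_\Gamma$ we have $h=\frac12(\alpha_j,\alpha_{j'})\log|E|$ and $v=\re(\alpha_j,\Phi_0)$. For $\mathbb P_s$ we have $h=\delta_{jj'}\log|x-x'|+s\re\CK$ and $v=-\re(\nu_jx^2/2+2s\CK(x,\mu))$.

In each case $U=v+2h(\cdot,\mu)$ is Lipschitz, equals a constant $U_j$ on $C_j$, and is smaller on the rest of the $j$-th arc. Moreover $-h(\eta,\eta)$ is $\CE$ or $(1-s)\CE_0+s\CE$, so it satisfies (\ref{coercive}).

Smear each eigenvalue uniformly over a circle of radius $\hbar$, and denote the results by $\tilde L$ and $\tilde\delta$. Since $h$ is subharmonic in each variable, smearing does not decrease the terms with $i\neq i'$. The self-energies total $O(N\log N)$. With $S=h(\mu,\mu)+\mu(v)$, the exponent is therefore at most
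\beq
\gamma\big[S/\hbar^2+\tilde\delta(U)/\hbar+h(\tilde\delta,\tilde\delta)\big]+CN\log N ,
\eeq
and $\tilde\delta(U)\leq CN\hbar$. On the other hand, apply Jensen's inequality with the eigenvalues sampled independently from $\sigma$ on their cuts. It bounds the normalization below by $\exp(\gamma S/\hbar^2-CN)$.

Let $\|\delta\|$ be the norm dual to $\|\cdot\|_{\rm Lip}$. Smearing changes $\delta(f)$ by at most $C\|f\|_{\rm Lip}$, so (\ref{coercive}) gives
\beq
\mathbb P(\|\delta\|>t)\leq\exp(-ct^2+CN\log N).
\label{conc}
\eeq

Next, fix all eigenvalues but one, which lies on the $j$-th arc, and let $\delta'$ be $\delta$ with that eigenvalue removed. Its conditional density is proportional to
\[
\exp\Big(\frac\gamma\hbar\big[U(x)+2\hbar h(x,\delta')\big]+v_0(x)\Big).
\]
Truncating the logarithm in $h$ from below gives a Lipschitz kernel that dominates $h$, and whose potential of $\mu$ is uniformly close to that of $h$. Hence $\hbar h(x,\delta')\leq\theta+C_\theta\hbar\|\delta'\|$ for every $\theta>0$. By Jensen's inequality with respect to $\sigma$, the normalization is at least $c\exp\big(\frac\gamma\hbar[U_j-C\hbar\|\delta'\|]\big)$.

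Consequently, at points a fixed distance from $C_j$, the conditional density is at most $e^{-cN}$ when $\hbar\|\delta'\|$ is small enough. Otherwise it is at most $e^{CN}$, and by (\ref{conc}) that case has probability at most $e^{-cN^2}$. We conclude that
\beq
\text{the one-eigenvalue density is }O(e^{-cN})\text{ at any fixed distance from the cut.}
\label{outlier}
\eeq

\subsection{Loop equations}

We use the Chebyshev identities, with $u_0=0$,
\[
\sigma(u_ku_{k'})=\delta_{kk'},\qquad xu_k=u_{k+1}+u_{k-1},\qquad t_k=u_{k+1}-u_{k-1},
\]
\[
\frac{u_k(x)-u_k(x')}{x-x'}=\sum_{b=1}^{k-1}u_b(x)u_{k-b}(x') .
\]
Let $O$ be a polynomial in $X$ and $p=(j,k)$. We integrate by parts along the vector field $\mathcal D_p=\sum_iu_k(x_i)\partial/\partial x_i$, where the sum is over the $j$-th arc. It acts on functions of $X$ as
\[
\mathcal D_p=\sum_{k'}\sqrt{k'}\,L_j(u_ku_{k'})\,\partial_{(j,k')},\qquad L_j=N_j\sigma+\delta_j .
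\]
Its divergence with respect to the Gaussian weight is
\[
(1-\gamma)L_j(u_k')-\gamma N_j\delta_j(t_k)+\gamma\sum_{b=1}^{k-1}\delta_j(u_b)\delta_j(u_{k-b}).
\]
Put $Y=\gamma(1-s\sK)X-d-sf$. Dividing by $N_j\sqrt k$, we get
\beq
\langle Y_pO\rangle_s=\langle\partial_pO\rangle_s+\frac1{N_j}\Big\langle OV_p+\sum_{k'}W_{pk'}\big(\partial_{(j,k')}O+sO\,\partial_{(j,k')}H\big)\Big\rangle_s+\text{bdry},
\label{loop}
\eeq
where
\[
V_p=\frac1{\sqrt k}\Big[(1-\gamma)\delta_j(u_k')+\gamma\sum_{b=1}^{k-1}\delta_j(u_b)\delta_j(u_{k-b})\Big],\qquad
W_{pk'}=\sqrt{\frac{k'}k}\,\delta_j(u_ku_{k'}).
\]
Collisions give no boundary term, because $\gamma>0$. By (\ref{outlier}), the terms from $x=\pm(2+\epsilon)$ are bounded by $Ce^{-cN}r_0^k\sup|O|\;\Xi^{\rm abs}(s)$. The same equation holds for $\mathbb P_s$, with $\sK$ and $f$ replaced by their real parts.

For a polynomial $O$ let $\|O\|_r$ be the sum of the moduli of its coefficients, where each factor $X_p$ is given the weight $r^{|p|}$. Let $\CP_r$ be the space of polynomials of finite degree and finite norm. The quantities $V_p$ and $W_{pk'}$ are sums of monomials of total mode number at most $k$ and $k+k'$ respectively. The number and size of their coefficients grow polynomially. Hence, for $r_0<r'<r<r_1$,
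\beq
\|V_p\|_{r'}\leq Cr^k,\qquad\|W_{pk'}\|_{r'}\leq Cr^{k+k'},\qquad\|\partial_{(j,k')}H\|_{r'}\leq Cr_1^{-k'} .
\label{norms}
\eeq

We first use the equation for $\mathbb P_s$ to bound moments. Suppose that, for some $\Lambda\geq1$,
\beq
\|X_p\|_{L^\ell(\mathbb P_s)}\leq C_{\ell,r}\,\Lambda\,r^{|p|}\qquad\text{for all }\ell\text{ and all }r>r_0 .
\label{mom}
\eeq
By (\ref{conc}) this holds with $\Lambda=(N\log N)^{1/2}$. Take $O=Y_p^{2\ell-1}$ in (\ref{loop}). The terms with derivatives of $O$ add up to $\mathcal D_pO/(N_j\sqrt k)$, which is bounded pointwise by $Cr^{2k}Y_p^{2\ell-2}$. The other terms are bounded by (\ref{norms}) and H\"older's inequality. Thus $\Upsilon=\|Y_p\|_{L^{2\ell}}$ satisfies
\[
\Upsilon^{2\ell}\leq Cr^{2k}\Upsilon^{2\ell-2}+Cr^k\frac{\Lambda^2}N\Upsilon^{2\ell-1}+Cr^{2\ell k}e^{-cN},
\]
and so $\Upsilon\leq Cr^k(1+\Lambda^2/N)$. By (\ref{inv}), the bound (\ref{mom}) then holds with $1+\Lambda^2/N$ in place of $\Lambda$. Applying this twice gives (\ref{mom}) with $\Lambda=1$.

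In particular $\partial_s\log\Xi^{\rm abs}$, which is the $\mathbb P_s$-average of $\re H$, is bounded. Since $\Xi^{\rm abs}(0)\leq1$, we obtain
\beq
\Xi^{\rm abs}(s)\leq C,\qquad|\langle O\rangle_s|\leq C\|O\|_r\quad(r>r_0),
\label{bound}
\eeq
where the constant depends on $r$ and on the degree of $O$.

\subsection{Solution to all orders}

We return to the complex average. In each nonconstant monomial of $O\in\CP_r$, replace one factor $X_p$ using
\[
X=\gamma^{-1}(1-s\sK)^{-1}(Y+d+sf),
\]
and apply (\ref{loop}) with $1/N_j=\hbar/\nu_j$. For $O$ without constant term, the result is
\beq
\langle O\rangle_s=\langle\mathcal T_0O\rangle_s+\hbar\langle\mathcal T_1O\rangle_s+O(e^{-cN}\|O\|_r).
\eeq
The operators $\mathcal T_0$ and $\mathcal T_1$ do not depend on $\hbar$. The first lowers the degree, and the second raises it by at most one. By (\ref{inv}) and (\ref{norms}), both are bounded from $\CP_r$ to $\CP_{r'}$ in each degree, for any $r_0<r'<r$.

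Each application either lowers the degree or gains a power of $\hbar$. After finitely many steps, (\ref{bound}) therefore gives
\beq
\langle O\rangle_s=\Xi(s)\sum_{\ell<\ell_0}\hbar^\ell c_\ell(O,s)+O(\hbar^{\ell_0}),
\label{obs}
\eeq
uniformly in $s$, with $c_\ell$ continuous in $s$. We have not divided by $\Xi(s)$ at any point.

Now $H\in\CP_r$ and $\Xi'(s)=\langle H\rangle_s$. Thus (\ref{obs}) is a linear differential equation for $\Xi$ with a source of order $\hbar^{\ell_0}$. Its initial value is $\Xi(0)=1-O(e^{-cN})$, by the large deviation bound for the extreme eigenvalues of a Gaussian ensemble \cite[Theorem 2.6.6]{AGZ}. Solving it gives
\beq
\Xi(1)=\exp\Big(\sum_{\ell<\ell_0}\hbar^\ell F_\ell\Big)+O(\hbar^{\ell_0}),\qquad F_\ell=\int_0^1c_\ell(H,s)\,ds .
\label{Xi}
\eeq
In particular $\Xi(1)$ is bounded away from zero.

By (\ref{outlier}) for $\mathbb P_\Gamma$, the difference $Z-Z^\epsilon$ is at most $Ce^{-cN}\Xi^{\rm abs}(1)$ times the modulus of the prefactor in (\ref{exact}). Together with (\ref{bound}) and (\ref{Xi}), this proves (\ref{main}).

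The operator $\mathcal T_0$ is Wick's rule for a Gaussian with covariance $\gamma^{-1}(1-s\sK)^{-1}$ and mean $\gamma^{-1}(1-s\sK)^{-1}(d+sf)$. Hence $c_0(H,s)$ is the $s$-derivative of the right side of (\ref{F0}) with $(\sK,f)$ replaced by $(s\sK,sf)$. This proves (\ref{F0}), with the logarithm continued from $s=0$.

Finally, $y_N(z)-y(z)$ is $\hbar$ times $\delta$ applied to a function that is holomorphic near the cuts. After decreasing $r_1$ and $r_0$, the quantity $P(y_N(z))$ is therefore a polynomial in $\hbar$ with coefficients in $\CP_r$ and constant term $P(y(z))$. The last assertion follows from (\ref{obs}), (\ref{Xi}) and (\ref{outlier}).

\section{Spectral curve of the generalized matrix model}
\label{sec:spec}

It remains to identify $\CF$ and to find out which curves carry positive saddles.

\subsection{Moduli and prepotential}
\label{sec:deform}

We first show that \emph{a positive saddle extends to a holomorphic family of saddles, parametrized by all nearby $(\nu,a,M)$ obeying (\ref{neutral})}.

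Put $x=\xi+1/\xi$ on $D_j$ and fix $1<r<r_1$. We look for resolvents
\[
R_j\,dx=\Big(\nu_j+\sum_{k\geq1}\eta_{jk}\xi^{-k}\Big)\frac{d\xi}\xi,\qquad\sum_k|\eta_{jk}|r^{-k}<\infty .
\]
Define $y$ outside the curves $|\xi|=r$ by (\ref{rep}), with $d\mu_j$ replaced by $R_j\,dx/2\pi i$ on these curves. Then $(\alpha_j,y)=(2R_j+v_j)dx$, where $v_j=\partial_x[(\alpha_j,\Phi_0)+2\CK(x,\mu)]$ is holomorphic inside the curve.

An absolutely convergent Laurent series on $|\xi|=r$ splits uniquely into a series in $1,t_1,t_2,\dots$ and a series in $\xi^{-1},\xi^{-2},\dots$. Let $\Pi_-$ be the projection on the second part. We impose
\beq
\Pi_-\big[(2R_j+v_j)^2\big]=0 .
\label{ift}
\eeq
At the given saddle $2R_j+v_j=-\nu_j(\xi-\xi^{-1})$. We also have $(\xi-\xi^{-1})t_k'=kt_k-2k\xi^{-k}$. Under a variation $\sqrt kX_{jk}$ of $\eta_{jk}$, the coefficient of $\xi^{-k}$ in (\ref{ift}) therefore changes by $-4\nu_j\sqrt k\,((1-\sK)X)_{jk}$.

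This linear map is invertible by (\ref{inv}), so the implicit function theorem solves (\ref{ift}). The differential $(\alpha_j,y)^2$ is then holomorphic inside the curve, as is the part of $y$ orthogonal to $\alpha_j$. Now (W2) gives (\ref{saddle}), which proves the claim.

Next, regard (\ref{F}) as a function of $\nu$, $a$ and the maps $z_j$. Under a variation $z_j'\psi$ of $z_j$, equation (\ref{gauss}) shows that it changes by
\[
\nu_j^2\Big[\iint\frac{\psi(x)-\psi(x')}{x-x'}\,d\sigma\,d\sigma-\sigma(x\psi)\Big].
\]
This vanishes for $\psi=u_k$ by the Chebyshev identities, and hence for every analytic $\psi$. Only the explicit dependence on $\nu$ and $a$ remains:
\[
\frac{\partial\CF}{\partial\nu_j}=\kappa_j-\nu_j,\qquad
\frac{\partial\CF}{\partial a_l}=2\pi i\sum_j\alpha_j\,\mu_j\Big(\int^z\omega_l\Big).
\]
Since $\int\log(2-x)\,d\sigma=\frac12$, the first expression is the value of $(\alpha_j,\Phi)$ at the branch point $e_j=z_j(2)$, with the branches of the logarithms fixed in section \ref{sec:model}. We add the classical term and define
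\[
\CF_{\rm tot}=\CF+\pi i\sum_{l,l'}\Omega_{ll'}(a_l,a_{l'})+2\pi i\sum_{l,k}(a_l,M_k)\int^{w_k}\omega_l .
\]
At fixed masses, (E1) then gives
\beq
d\CF_{\rm tot}=\sum_l\Big(\oint_{B_l}y,\,da_l\Big)+\sum_j\big(\alpha_j,\Phi(e_j)\big)\,d\nu_j ,
\label{special}
\eeq
where
\beq
\oint_{A_l}y=2\pi i\,a_l,\qquad\oint_{C_j}y=2\pi i\,\nu_j\alpha_j .
\label{periods}
\eeq
Because $\sum\alpha_jd\nu_j=0$, the last sum in (\ref{special}) consists of integrals of $y$ between branch points. These are the periods dual to the loops around the cuts. Thus $\CF_{\rm tot}$ is the Seiberg-Witten prepotential, up to a function of the masses and couplings. In the notation of \cite{MY}, $\gamma/\hbar^2=-1/g_s^2$, and the term with $\Omega$ is the tree level factor $e^{-2\pi i\tau a^2/g_s^2}$.

\subsection{Arbitrary rank and genus}

Let $n\geq2$, and let $(\Sigma,w_k)$ be arbitrary. The linear system $K_\Sigma+\sum w_k$ has degree at least $2g$, so it has no base points. Take a generic $\fh$-valued section $y_0$. By Bertini's theorem the forms $(\alpha,y_0)$, $\alpha\in\Delta_+$, have simple and mutually distinct zeros away from the punctures. There are $J=|\Delta_+|(2g-2+n)$ such zeros. We label them by $j$ and call the corresponding roots $\alpha_j$.

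Near the $j$-th zero choose $x$ with $(\alpha_j,y_0)=-x\,dx$. On a small circle put $R_j=\nu_j/x+\sum_{k\geq1}\eta_{jk}x^{-k-1}$, and define $y$ as in section \ref{sec:deform}. We impose (\ref{ift}), where $\Pi_-$ is now the principal part. At $\nu=\eta=0$ its linearization in $\eta$ is $-4\sum_k\eta_{jk}x^{-k}$, which is invertible. So there is a holomorphic family of solutions for small $\nu$ and for $(a,M)$ near the values for $y_0$, subject to (\ref{neutral}).

For these solutions $(\alpha_j,y)^2=(x-e)(x-e')\,\varrho(x)\,dx^2$, with $e,e'$ small and $\varrho$ close to one. If $\nu_j\neq0$ then $e\neq e'$, since otherwise the period would vanish. We rescale $x$ so that $e$ and $e'$ move to $\pm2$, and apply (W2). This gives a saddle, which is positive when all $\nu_j>0$.

Fix the masses of one such positive saddle. The free parameters $(\nu,a)$ then number
\[
J+(g-1)\,{\rm rank}\,\mathfrak g=(g-1)\dim\mathfrak g+n|\Delta_+| ,
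\]
which is the dimension (\ref{dim}). The map from $(\nu,a)$ to the Coulomb branch is holomorphic. It is also injective. Indeed, the $P(y)$ determine $y$ up to the Weyl group outside the circles, closeness to $y_0$ removes this ambiguity, and (\ref{periods}) recovers $(\nu,a)$. Hence the image is open.

We have shown that \emph{for every $ADE$ algebra, every $g\geq1$, $n\geq2$ and every complex structure, there are masses for which the saddles fill an open subset of the Coulomb branch. The expansion (\ref{main}) holds on the slice $\nu_j>0$ of this subset.} The values on this slice determine the holomorphic function $\CF_{\rm tot}$.

\subsection{$n$-point function on the torus}

For the model of \cite{MY} the filling fractions need not be small. We show that \emph{for any $\tau$ and $w_k$, any $m_k\notin(-\infty,0]$ and any $\nu_k>0$ with $\sum(m_k+\nu_k)=0$, there is a positive saddle with $n$ cuts for all sufficiently large $|a|$}.

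The local model is the Laguerre differential, studied in \cite{AMMT},
\beq
\lambda_0^2=\Big(1+\frac{2(m+\nu)}\xi+\frac{m^2}{\xi^2}\Big)d\xi^2,\qquad\nu>0 .
\eeq
Call $m$ good if a trajectory joins the two zeros, and the branch $\lambda_0\sim d\xi$ on its complement has residue $m$ at $0$. The period of $\lambda_0$ around this trajectory is then $2\pi i\nu$.

Every $m>0$ is good, with a real segment as the trajectory. The set of good $m$ is open by (W2). It is also closed in $\im m\neq0$. Indeed, the trajectories have the fixed length $\pi\nu$ in the metric $|\lambda_0|$, in which $0$ and $\infty$ are infinitely far away. So a subsequence converges to a chain of trajectories, one of which joins the two distinct zeros. On the complement of that one, the residue at $0$ is $\pm m$, and the period is $2\pi i(m+\nu\mp m)$. The period must be imaginary, which selects the residue $+m$. Thus every $m\notin(-\infty,0]$ is good.

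Now put $u=-\Lambda^2$ and $c_k=\Lambda\hat c_k$ in (\ref{torus}), with $\Lambda$ large. Outside fixed small discs around the punctures,
\[
\lambda=\Big(\Lambda+\frac12\sum_k\hat c_k\zeta(z-w_k)+O(1/\Lambda)\Big)dz
\]
is single-valued. Its periods around the discs are $\pi i\hat c_k+O(1/\Lambda)$, and they sum to zero. By the implicit function theorem we can choose $\hat c_k=2(m_k+\nu_k)+O(1/\Lambda)$ so that they equal $2\pi i(m_k+\nu_k)$ exactly.

In the variable $\xi=\Lambda(z-w_k)$, the differential $\lambda^2$ on the $k$-th disc is $\lambda_0^2+O(1/\Lambda)\,d\xi^2$, with $(m,\nu)=(m_k,\nu_k)$. So $\lambda$ continues to the complement of a neighborhood of the Laguerre cut, with residue $m_k$ at $w_k$. Its period around that neighborhood is exactly $2\pi i\nu_k$, and (W2) applied to $4\lambda^2$ gives a positive saddle. Finally, $2\pi ia=\Lambda+O(1)$ is holomorphic in $\Lambda$, so every large $a$ is attained. The constants $c_k$ and $u$ left undetermined in \cite{MY} are thereby fixed by (\ref{periods}).

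\subsection{One-point function}

For $n=1$ we can remove the condition on $a$ as well. The curve is
\beq
\lambda^2=(m^2\wp(z)-u)\,dz^2,\qquad m=-\nu<0 .
\eeq
Taking $m$ real loses nothing, since an overall phase can be absorbed into $g_s$. We show that \emph{for every $\tau$, the set of $u$ for which $\lambda$ is a positive one-cut saddle is open, and its complement lies in a countable union of real analytic arcs and points}.

In the variable $t=\wp(z)$ we have
\[
\lambda^2=\frac{(m^2t-u)\,dt^2}{4\prod_{b=1}^3(t-\varepsilon_b)},
\]
where $\varepsilon_b$ are the half-period values. We exclude $u=m^2\varepsilon_b$. The differential then has one simple zero $t_0$, three simple poles, and a double pole at $\infty$. The double pole is surrounded by closed trajectories of length $\pi\nu$. The maximal disc $D_\infty$ that they fill is bounded by finitely many trajectories joining zeros or simple poles \cite{Strebel}.

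Suppose first that one of these ends at a simple pole. Only one trajectory leaves such a pole, so this one joins two distinct branch points of the elliptic curve
\[
\tilde y^2=(m^2t-u)\prod_b(t-\varepsilon_b).
\]
It defines a nontrivial cycle on which the period of $\lambda$ is imaginary. The $u$-derivative of this period is a nonzero period of the holomorphic differential $-dt/4\tilde y$. Each of the countably many cycles thus confines $u$ locally to a real analytic arc. We exclude these arcs.

For all other $u$, the boundary of $D_\infty$ consists of loops at $t_0$. Only three trajectories leave $t_0$, so there is exactly one loop. It is a Jordan curve of length $\pi\nu$ that separates $\infty$ from the $\varepsilon_b$. Its preimage on the torus consists of two arcs $C$ and $-C$. Each joins the two zeros of $\lambda^2$ and has length $\pi\nu$, and together they bound a disc around $z=0$.

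Outside this disc $\sqrt{m^2\wp-u}$ is single-valued, because it is pulled back from the simply connected side of the loop. Inside the disc it is also single-valued, because $m^2\wp-u$ has only a double pole there and no zero. We match the two branches across $-C$ and obtain a single-valued $\lambda$ on the complement of $C$.

Choose its sign so that the residue at $0$ is $m$. The residue theorem gives $\oint_C\lambda=2\pi i\nu$, and (W1) applied to $4\lambda^2$ gives (\ref{saddle}). So $y=\alpha\lambda$ is a positive saddle. This property is open in $u$ by (W2), since the residue theorem keeps the period fixed. The claim follows.

Thus (\ref{main}) holds, for every $\tau$, on an open subset of full measure of the $\CN=2^*$ Coulomb branch. The constant in the spectral curve is determined exactly by
\beq
2\pi ia=\oint_A\sqrt{m^2\wp(z)-u}\;dz ,
\eeq
which is locally invertible by section \ref{sec:deform}. For large $u$ the cut is short and lies near the puncture. Using $\oint_A\wp\,dz=-\pi^2E_2/3$, we find
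\[
u=(2\pi a)^2-\frac{\pi^2}3m^2E_2(\tau)+O(a^{-2}).
\]
The first term is the value obtained in \cite{MY}.

\section{Conclusion and discussion}
\label{sec:concl}

We have derived the Seiberg-Witten curve and the prepotential from the generalized matrix integral itself, without assuming that a saddle exists or dominates. The result holds at finite coupling and in every rank and genus, and it comes with all $1/N$ corrections. The invertibility of $1-\sK$, which follows from the positivity of the prime form energy, controls both the oscillations of the integral and the deformations of the curve.

The statement has some limits. We require $\gamma>0$, which means imaginary $b$. The contours are compact admissible arcs, and we have not decomposed general Dotsenko-Fateev cycles into them, nor compared the $F_\ell$ with the Nekrasov function. In higher rank the full Coulomb branch requires non-simple roots, which we have related to the Toda integrand only at $\gamma=1$. Also, since the $N_j$ are integers, the integral sees only real filling fractions. This is no restriction for the $\CN=2^*$ theory, but in general it selects a real slice.

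One further direction is to describe that slice globally for general $(g,n)$, as we did for the one-punctured torus. Another is to treat the exceptional values of $u$, where our one-cut construction does not apply and a different local model may be needed.

\end{document}
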